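# Unpredictable and Poisson stable dynamics of Cohen–Grossberg neural networks without smallness conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen–Grossberg neural networks with unpredictable connections and inputs are studied with no restriction on the size of the coefficients. It is proved that one bounded solution gives rise to an unpredictable one, provided the connections and inputs do not cancel each other. For almost periodic connections, the existence of a bounded solution is necessary and sufficient. Cancellation can occur under previously published conditions, but almost every periodic stimulus from an $n$-parameter family removes it, where $n$ is the number of neurons. The number of parameters is optimal. Uniqueness and exponential stability are obtained under weaker assumptions than before, and the kappa property is shown to be unnecessary for compartmental coefficients.

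**Keywords:** Cohen–Grossberg neural networks; Unpredictable outputs; Poisson stable outputs; Massera-type theorem; Compartmental periodic unpredictable inputs; Exponential stability

## 1. Introduction

Cohen–Grossberg neural networks (CGNNs) go back to the paper [1] and contain Hopfield and Lotka–Volterra models as special cases. With variable connections and inputs they take the form

$$x_i'(t)=-a_i(x_i(t))\Big[b_i(x_i(t))-\sum_{j=1}^n c_{ij}(t)f_j(x_j(t))+v_i(t)\Big],\qquad i=1,\dots,n. \tag{1}$$

Here $x_i$ is the state of the $i$th neuron, $a_i$ its amplification, $b_i$ its self-regulation and $f_i$ its activation. The matrix $C(t)=(c_{ij}(t))$ describes the connections, and $v(t)=(v_i(t))$ is the input.

A basic question is whether the output inherits the recurrence of the coefficients. Periodic outputs and their stability have been obtained under $M$-matrix conditions for very general CGNNs [2]. Poisson stable solutions of differential equations were studied through topological dynamics by Shcherbakov [3, 4]. Akhmet and Fen [5] added a separation property to Poisson stability. The resulting *unpredictable* motions generate Poincaré chaos.

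Unpredictable solutions have since been found for hyperbolic linear systems [6], quasilinear systems [7] and Hopfield networks [8]. For model (1), the closest work is that of Akhmet, Tleubergenova and Zhamanshin [9]. They pass to a quasilinear system and apply the contraction principle under nine conditions, (C1)–(C9). The last requires, for some $\sigma_0\in(0,m)$,

$$\frac{HL_u}{\sigma_0}+\frac{L_u(m_cm_f+m_v)}{\sigma_0}\Big(\frac{2}{m-\sigma_0}+\frac1m\Big)+\frac{m_cL_f\bar a}{m-\sigma_0}<1. \tag{2}$$

In (2), $m$ is a lower bound for the decay rates, and $L_u$, $L_f$ are Lipschitz constants of the decay rates and activations. The numbers $H,\bar a,m_f,m_v,m_c$ bound the states, amplifications, activations, inputs and absolute row sums of $C$. For coefficients with a periodic compartment, [9] also needs an arithmetic relation between the period and the return times, the *kappa property* of [10].

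The approach was extended to piecewise constant arguments in [11]. More recently, Akhmet and Tilessov [12] treated the equation $x'=g(t)$, where there is no contraction. They showed that a bounded primitive of an unpredictable function is unpredictable. We know of no existence theorem for unpredictable solutions of nonlinear networks with strong connections.

This paper establishes the following results.

- **Existence needs no smallness or Lipschitz condition.** A bounded solution yields an unpredictable one if the connections and inputs do not cancel (Theorem 3.1). For almost periodic connections, an unpredictable solution exists *if and only if* a bounded one does (Theorem 3.2). This is an analogue of Massera's theorem [13] that, unlike the periodic original, holds for nonlinear systems in every dimension.
- **Cancellation is possible but exceptional.** Example 2 shows that Theorem 3.2 of [9] fails as stated. Theorem 3.3 shows that, for connections of any size, the periodic stimuli for which unpredictability is lost form a set of dimension at most $n-1$. This bound is attained.
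- **The stability conditions of [9] can be relaxed** (Theorem 3.4 and Proposition 3.1), and **the kappa property can be dropped** (Theorems 4.1 and 4.2).

Several ingredients are classical. Passing from a bounded solution to a Poisson stable one belongs to the theory in [3, 4]. Our recurrence lemma adapts Birkhoff's minimal set argument and the additive structure of return times, as developed by Ellis and Furstenberg (see [14]). The behavior of sensitivity under factor maps is studied in [15, 16]. The new step is to choose return times of the solution that keep the separation of the coefficients. Theorem 3.3 borrows the idea of a finite-dimensional probe from [17] and that of zero dynamics from control theory. The Lyapunov function in Theorem 3.4 is the standard weighted $\ell^1$ distance.

The paper is arranged as follows. Section 2 contains the definitions, conditions and auxiliary lemmas. The main theorems are proved in Section 3, and compartmental coefficients are treated in Section 4. Section 5 gives examples, and Section 6 concludes. References to statements of [9] follow its arXiv version.

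## 2. Reduction of the problem to recurrence on a compact set

For vectors and matrices, $\|\cdot\|$ is the largest absolute value of an entry. Below, $E$ is a normed space.

**Definition 2.1** ([3, 9]). A bounded continuous function $g:\mathbb R\to E$ is *Poisson stable* if, for some $t_p\to\infty$, the shifts $g(t+t_p)$ tend to $g(t)$ uniformly on every bounded interval. We call $t_p$ a *convergence sequence* for $g$.

**Definition 2.2** ([5, 9]). The function $g$ has the *separation property* along $t_p$ if there are $\epsilon_0,\delta>0$ and $s_p\to\infty$ such that

$$\|g(t+t_p)-g(t)\|>\epsilon_0\quad\text{for all } t\in I_p=[s_p-\delta,s_p+\delta],\ p\in\mathbb N.$$

It is *unpredictable* if it has this property along one of its convergence sequences.

Fix a box $K=K_1\times\dots\times K_n$, where $K_i=[\alpha_i,\beta_i]$ and $\alpha_i<\beta_i$. The basic assumptions are:

**(A1)** $a_i,b_i,f_i$ are continuous on an open interval containing $K_i$, and $a_i>0$ there.

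**(A2)** The functions $c_{ij}$ and $v_i$ are Poisson stable with a common convergence sequence $t_p$.

Let $\underline a_i$ and $\bar a_i$ be the minimum and maximum of $a_i$ on $K_i$, and let $m_f=\max_j\max_{K_j}|f_j|$. Put

$$F_i(t,z)=-b_i(z_i)+\sum_{j=1}^nc_{ij}(t)f_j(z_j)-v_i(t).$$

As in [9], we use a primitive $h_i$ of $1/a_i$. It satisfies

$$\frac{|s-r|}{\bar a_i}\le|h_i(s)-h_i(r)|\le\frac{|s-r|}{\underline a_i},\qquad s,r\in K_i. \tag{3}$$

A continuous function $x$ with values in $K$ solves (1) exactly when, for all $i,t',t''$,

$$h_i(x_i(t''))-h_i(x_i(t'))=\int_{t'}^{t''}F_i(t,x(t))\,dt. \tag{4}$$

All such solutions have the Lipschitz constant $\Lambda=1+\max_i\bar a_i\sup_{\mathbb R\times K}|F_i|$. Since $C$ is bounded, the quantity

$$\mu(\eta)=\sup\{|F_i(t,z)-F_i(t,\tilde z)|:\ 1\le i\le n,\ t\in\mathbb R,\ z,\tilde z\in K,\ \|z-\tilde z\|\le\eta\}$$

tends to zero as $\eta\to0$.

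The effect of a time shift on the $i$th neuron is measured by

$$D_i(\tau,t,z)=F_i(t+\tau,z)-F_i(t,z)=\sum_{j=1}^n\big(c_{ij}(t+\tau)-c_{ij}(t)\big)f_j(z_j)-\big(v_i(t+\tau)-v_i(t)\big). \tag{5}$$

The next condition excludes cancellation in one neuron.

**(A3)** There are an index $i$, numbers $\epsilon_0,\delta>0$ and a sequence $s_p\to\infty$ such that $|D_i(t_p,t,z)|>\epsilon_0$ for all $t\in I_p$, $z\in K$ and $p\in\mathbb N$.

For instance, (A3) holds if

$$|v_i(t+t_p)-v_i(t)|-m_f\sum_j|c_{ij}(t+t_p)-c_{ij}(t)|>\epsilon_0\quad\text{on } I_p.$$

It also holds if one connection $c_{iq}$ has the separation property along $t_p$, the other coefficients of the $i$th equation are constant, and $f_q$ has no zero in $K_q$.

Without contraction, a solution need not return at the times $t_p$. We therefore allow other times, at which the coefficients behave almost as they do at $t_p$.

**Definition 2.3.** Let $g:\mathbb R\to E$ be Poisson stable with convergence sequence $t_p$, and let numbers $R_p\ge p$ be given. Denote by $A_k$ the set of $\tau>k$ such that

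$$\max_{|t|\le R_p}\|g(t+\tau)-g(t+t_p)\|<\frac1k\quad\text{for some }p\ge k. \tag{6}$$

A sequence with $\tau_k\in A_k$ for all $k$ is called *admissible* for $g$. We write $p_k$ for an index $p$ that corresponds to $\tau_k$ in (6).

Whenever intervals $I_p$ are given, we take $R_p=p+|s_p|+\delta$, so that (6) holds on $I_p$. Otherwise we take $R_p=p$.

**Lemma 2.1.** *Every admissible sequence is a convergence sequence for $g$. Let $(y,t)\mapsto y\cdot t$ be a continuous flow on a compact metric space $Y$, and let $y_0\in Y$. Then there are $y\in Y$ and admissible sequences $r_k,\tau_k$ such that $y_0\cdot r_k\to y$ and $y\cdot\tau_k\to y$.*

**Proof.** The sets $A_k$ decrease. They are nonempty, because $t_p\in A_k$ for large $p$. If $T\le l$ and $r\in A_l$, then

$$\max_{|t|\le T}\|g(t+r)-g(t)\|\le\frac1l+\sup_{p\ge l}\max_{|t|\le T}\|g(t+t_p)-g(t)\|. \tag{7}$$

For fixed $T$, the right-hand side tends to zero as $l\to\infty$. This proves the first assertion.

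Next, we show that

$$\text{for each }\tau\in A_k\text{ there is } l \text{ such that }\tau+A_l\subset A_k. \tag{8}$$

Take $p$ from (6), and let $\epsilon>0$ be the difference between the two sides of that inequality. Apply (7) with $T=R_p+\tau$. For large $l$ and all $r\in A_l$, it gives

$$\max_{|t|\le R_p}\|g(t+\tau+r)-g(t+\tau)\|<\epsilon.$$

Hence $\tau+r$ satisfies (6) with the same $p$, and (8) follows.

For $y\in Y$, define the nonempty compact set

$$L(y)=\bigcap_{k}\overline{\{y\cdot\tau:\tau\in A_k\}}.$$

It consists of the limits of $y\cdot\tau_k$ along admissible sequences.

We claim that $z\in L(y)$ implies $L(z)\subset L(y)$. Fix $\tau\in A_k$ and take $l$ from (8). The point $z$ lies in the closure of $\{y\cdot r:r\in A_l\}$. Therefore $z\cdot\tau$ lies in the closure of $\{y\cdot(r+\tau):r\in A_l\}$, which is contained in the closure of $\{y\cdot\tau':\tau'\in A_k\}$. Taking the closure over $\tau\in A_k$ and intersecting over $k$ proves the claim.

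Consider all nonempty compact sets $Z\subset L(y_0)$ such that $L(y)\subset Z$ for every $y\in Z$. By the claim, $L(y_0)$ is one of them. The intersection of a chain of such sets is again such a set, so Zorn's lemma gives a minimal one, $Z$. For $y\in Z$, the set $L(y)$ belongs to the same family and lies in $Z$. Thus $L(y)=Z$, and $y\in L(y)\cap L(y_0)$. $\square$

**Lemma 2.2.** *Let $\psi$ be a Bohr almost periodic vector or matrix function. There is a sequence $\tau_k$, admissible for $g$, such that $\sup_t\|\psi(t+\tau_k)-\psi(t)\|\to0$. In particular, for any $\omega>0$ there is an admissible sequence with $\operatorname{dist}(\tau_k,\omega\mathbb Z)\to0$.*

**Proof.** By Bochner's criterion, the uniform closure $Y$ of the shifts of $\psi$ is compact. Lemma 2.1 gives $y\in Y$ and an admissible sequence with $\sup_t\|y(t+\tau_k)-y(t)\|\to0$. For fixed $\tau$, the quantity $\sup_t\|y(t+\tau)-y(t)\|$ is continuous in $y$ and invariant under shifts. It is therefore constant on $Y$, and we may replace $y$ by $\psi$. For the last assertion, take $\psi(t)=(\cos(2\pi t/\omega),\sin(2\pi t/\omega))$. $\square$

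**Lemma 2.3.** *Assume (A1) and (A2). Let $w:\mathbb R\to K$ be a solution of (1) with convergence sequence $\tau_k$. Let $J_k$ be closed intervals of length $2\delta$ whose centers tend to $+\infty$, and put*

$$\eta_k=\max_{t\in J_k}\|w(t+\tau_k)-w(t)\|.$$

*Then, for every $i$ and every interval $J\subset J_k$,*

$$\Big|\int_JD_i(\tau_k,t,w(t))\,dt\Big|\le\frac{2\eta_k}{\underline a_i}+2\delta\mu(\eta_k). \tag{9}$$

*If $\eta_k\not\to0$, then $w$ has the separation property along a subsequence of $\tau_k$, and so is unpredictable.*

**Proof.** The function $y(t)=h_i(w_i(t+\tau_k))-h_i(w_i(t))$ satisfies

$$y'(t)=\big[F_i(t+\tau_k,w(t+\tau_k))-F_i(t+\tau_k,w(t))\big]+D_i(\tau_k,t,w(t)).$$

On $J_k$ we have $|y|\le\eta_k/\underline a_i$ by (3), and the bracket is at most $\mu(\eta_k)$ in absolute value. Integration over $J$ gives (9).

Suppose that $\eta_k>\eta>0$ along a subsequence. Choose $s_k'\in J_k$ where the maximum is attained. The function $w(t+\tau_k)-w(t)$ has Lipschitz constant $2\Lambda$. Its norm therefore exceeds $\eta/2$ for $|t-s_k'|\le\eta/(4\Lambda)$. $\square$

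## 3. Unpredictable and Poisson stable motions

We first prove existence, then consider cancellation, and finally discuss stability. A *forward solution in $K$* means a solution with values in $K$ on some half-line $[t_0,\infty)$.

**Lemma 3.1.** *Assume (A1) and (A2), and let (1) have a forward solution in $K$. Then there are a solution $w:\mathbb R\to K$ and a sequence $\tau_k$, admissible for $g=(C,v)$, which is a convergence sequence for $w$. Moreover,*

$$|D_i(\tau_k,t,z)-D_i(t_{p_k},t,z)|\le\frac{nm_f+1}{k},\qquad |t|\le R_{p_k},\ z\in K,\ 1\le i\le n. \tag{10}$$

**Proof.** Let $Y$ be the set of functions $\mathbb R\to K$ with Lipschitz constant $\Lambda$, with the topology of uniform convergence on bounded intervals. It is compact and metrizable by the Arzelà–Ascoli theorem, and the shifts form a continuous flow on it.

Extend the forward solution $x$ by $x(t)=x(t_0)$ for $t<t_0$. Then $x\in Y$. By Lemma 2.1, there are $w\in Y$ and admissible sequences $r_k,\tau_k$ such that $x(\cdot+r_k)\to w$ and $w(\cdot+\tau_k)\to w$.

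Fix $t'<t''$. For large $k$,

$$h_i(x_i(t''+r_k))-h_i(x_i(t'+r_k))=\int_{t'}^{t''}F_i(t+r_k,x(t+r_k))\,dt.$$

Since $r_k$ is a convergence sequence for $g$, we have $F_i(t+r_k,z)\to F_i(t,z)$ uniformly on $[t',t'']\times K$. In the limit, $w$ satisfies (4). Inequality (10) follows from (5) and (6). $\square$

**Theorem 3.1.** *Assume (A1) and (A2), and let (1) have a forward solution in $K$. Then (1) has a Poisson stable solution $w:\mathbb R\to K$. If (A3) also holds, $w$ can be chosen unpredictable, along a convergence sequence that it shares with $C$ and $v$.*

**Proof.** Take $w$ and $\tau_k$ from Lemma 3.1. This gives the first assertion.

By (A3) and (10), $|D_i(\tau_k,t,w(t))|>\epsilon_0/2$ on $I_{p_k}$ for large $k$. This function of $t$ is continuous, so it keeps its sign on $I_{p_k}$. Inequality (9) with $J=J_k=I_{p_k}$ gives

$$\delta\epsilon_0\le\frac{2\eta_k}{\underline a_i}+2\delta\mu(\eta_k).$$

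Hence $\eta_k\not\to0$, and Lemma 2.3 completes the proof. $\square$

**Theorem 3.2.** *Let $a_i,b_i,f_i$ be continuous on $\mathbb R$, with $a_i>0$, and let $C(t)$ be almost periodic. Let $v$ be Poisson stable with convergence sequence $t_p$, and let one component $v_i$ have the separation property along $t_p$.*

*Then (1) has an unpredictable solution if and only if it has a solution bounded on a right half-line. More precisely, every box that contains a forward solution contains an unpredictable solution.*

**Proof.** Necessity holds because unpredictable functions are bounded.

For sufficiency, let $K$ contain a forward solution. Apply Lemma 2.2 with $g=v$ and $\psi=C$. The resulting sequence $\tau_k$ is a convergence sequence for both $C$ and $v$. For $t\in I_{p_k}$ and $z\in K$,

$$|D_i(\tau_k,t,z)|>\epsilon_0-\frac1k-nm_f\sup_s\|C(s+\tau_k)-C(s)\|.$$

The right-hand side exceeds $\epsilon_0/2$ for large $k$. Thus (A2) and (A3) hold along a tail of $\tau_k$, and Theorem 3.1 applies. $\square$

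Every uniformly continuous unpredictable vector function $v$ satisfies the hypothesis, after passing to a subsequence and decreasing $\epsilon_0$ and $\delta$. For $n=1$, $a_1=1$, $b_1=0$ and $C=0$, the solutions differ by constants, and we recover the theorem of [12].

Now let a connection $c_{iq}$ be unpredictable, and do not assume (A3). Take linearly independent real trigonometric polynomials $\varphi_1,\dots,\varphi_N$ with a common period $\omega$. For $\lambda\in\mathbb R^N$, put $S_\lambda=\sum_l\lambda_l\varphi_l$. Denote by $(1_\lambda)$ the network (1) with $v_q$ replaced by $v_q+S_\lambda$.

**Theorem 3.3.** *Assume (A1) and (A2), and let each $b_j,f_j$ be Lipschitz on $K_j$. Suppose that some $c_{iq}$ has the separation property along $t_p$, and that for some $\ell>0$,*

$$|f_q(s)-f_q(r)|\ge\ell|s-r|,\qquad s,r\in K_q. \tag{11}$$

*Let $\mathcal E$ be the set of $\lambda$ for which $(1_\lambda)$ has a forward solution in $K$ but no unpredictable solution with values in $K$.*

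*Then $\mathcal E$ is a Lipschitz image of a bounded subset of $\mathbb R^{n-1}$. In particular, if $N\ge n$, then $\mathcal E$ is nowhere dense and has Lebesgue measure zero. If $n=1$, it has at most one point.*

**Proof.** *Step 1: limits that do not depend on $\lambda$.* Apply Lemma 2.2 with $g=(C,v)$ and $\psi=(\varphi_1,\dots,\varphi_N)$. By (6), $c_{iq}$ keeps the separation property, with constant $\epsilon_0/2$, along a tail of the new sequence. After renaming the sequences and $\epsilon_0$, we may therefore assume that

$$\sup_t|\varphi_l(t+t_p)-\varphi_l(t)|\to0,\qquad l=1,\dots,N. \tag{12}$$

In particular, (A2) holds for every network $(1_\lambda)$.

Put $J=[-\delta,\delta]$. Pass to a subsequence such that $s_p\to\theta$ modulo $\omega$ and such that $c_{iq}(t+t_p)-c_{iq}(t)$ has the same sign on all $I_p$. Since the coefficients are bounded, we may also assume that the following weak limits exist in $L^2(J)$:

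$$C(\cdot+s_p)\rightharpoonup C^*,\qquad v(\cdot+s_p)\rightharpoonup v^*,$$

$$c_{ij}(\cdot+s_p+t_p)-c_{ij}(\cdot+s_p)\rightharpoonup\xi_j,\qquad v_i(\cdot+s_p+t_p)-v_i(\cdot+s_p)\rightharpoonup\chi.$$

Weak limits preserve upper and lower bounds. Hence these functions are essentially bounded, and $|\xi_q|\ge\epsilon_0$ almost everywhere.

*Step 2: an exceptional parameter gives a constrained solution.* Let $\lambda\in\mathcal E$. Apply Lemma 3.1 to $(1_\lambda)$ to obtain $w$, $\tau_k$ and $p_k$. Along a subsequence, $w(\cdot+s_{p_k})$ converges uniformly on $J$ to a continuous function $z:J\to K$. Passing to the limit in (4), we obtain, for $t\in J$ and every $j$,

$$h_j(z_j(t))-h_j(z_j(-\delta))=\int_{-\delta}^t\Big[-b_j(z_j)+\sum_{l=1}^nc^*_{jl}f_l(z_l)-v_j^*-\delta_{jq}S_\lambda(s+\theta)\Big]ds, \tag{13}$$

where $\delta_{jq}$ is the Kronecker symbol.

The solution $w$ is not unpredictable. So Lemma 2.3, applied to $(1_\lambda)$ with $J_k=I_{p_k}$, gives $\eta_k\to0$, and the integrals in (9) tend to zero. By (10) and (12), we may replace $\tau_k$ by $t_{p_k}$ in these integrals and omit the stimulus. In the limit, the integral of $\sum_j\xi_jf_j(z_j)-\chi$ vanishes over every subinterval of $J$. Therefore

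$$\sum_{j=1}^n\xi_j(t)f_j(z_j(t))=\chi(t)\quad\text{for almost all }t\in J. \tag{14}$$

For each $\lambda\in\mathcal E$, fix one function $z^\lambda$ satisfying (13) and (14).

*Step 3: $n-1$ initial values determine $\lambda$.* Take $\lambda,\tilde\lambda\in\mathcal E$. Write $z=z^\lambda$, $\tilde z=z^{\tilde\lambda}$ and

$$\Delta(t)=\sum_{j\ne q}|z_j(t)-\tilde z_j(t)|.$$

The constants $M_1,\dots,M_5$ below do not depend on $\lambda$ or $\tilde\lambda$.

Subtract the two identities (14) and use (11) together with $|\xi_q|\ge\epsilon_0$. This gives

$$|z_q(t)-\tilde z_q(t)|\le M_1\Delta(t) \tag{15}$$

almost everywhere, and hence everywhere by continuity.

The equations (13) with $j\ne q$ contain no stimulus. Subtracting them and using (3), (15) and the Lipschitz conditions, we get

$$\Delta(t)\le M_2\Delta(-\delta)+M_2\int_{-\delta}^t\Delta(s)\,ds.$$

By Gronwall's inequality, $\Delta(t)\le M_3\Delta(-\delta)$ on $J$. Subtracting the equations (13) with $j=q$ now yields

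$$\max_{t\in J}\Big|\int_{-\delta}^tS_{\lambda-\tilde\lambda}(s+\theta)\,ds\Big|\le M_4\Delta(-\delta).$$

A nonzero trigonometric polynomial cannot vanish on an interval, so the left-hand side is a norm of $\lambda-\tilde\lambda$. All norms on $\mathbb R^N$ are equivalent, and thus

$$\|\lambda-\tilde\lambda\|\le M_5\sum_{j\ne q}|z^\lambda_j(-\delta)-z^{\tilde\lambda}_j(-\delta)|.$$

Consequently, the map $\lambda\mapsto(z^\lambda_j(-\delta))_{j\ne q}$ from $\mathcal E$ to $\prod_{j\ne q}K_j$ is injective and has a Lipschitz inverse. For $n=1$ the sum is empty, so $\lambda=\tilde\lambda$.

The inverse extends to the compact closure of its domain. Hence $\overline{\mathcal E}$ is compact and has finite $(n-1)$-dimensional Hausdorff measure. For $N\ge n$, it is a closed null set and so has empty interior. $\square$

**Remark 3.1.** Let the pair $(C,v)$ be uniformly continuous and unpredictable. If $\max_{I_p}\|C(t+t_p)-C(t)\|\to0$, then (A3) holds along a subsequence, with smaller $\epsilon_0$ and $\delta$. Otherwise some $c_{iq}$ has the separation property along a subsequence. So the hypotheses on $C$ and $v$ in Theorems 3.1 and 3.3 together cover all such pairs.

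A forward solution is supplied by the following condition.

**(A4)** There is $\rho>0$ such that, for all $i$, $t\in\mathbb R$ and $z\in K$, we have $F_i(t,z)\ge\rho$ if $z_i=\alpha_i$, and $F_i(t,z)\le-\rho$ if $z_i=\beta_i$.

Under (A4), the vector field points strictly into $K$ on every face. A solution starting in $K$ exists by Peano's theorem and cannot leave $K$, so it is a forward solution in $K$.

**Corollary 3.1.** *Let $a_i,b_i,f_i$ be continuous on $\mathbb R$. Suppose that $a_i>0$, that $f_i$ is bounded, and that $b_i(s)\to\pm\infty$ as $s\to\pm\infty$. Then the following hold for connections and inputs of any size.*

1. *If $C$ and $v$ are as in Theorem 3.2, then (1) has an unpredictable solution.*
2. *Suppose that (A2) holds, that $c_{iq}$ has the separation property along $t_p$, that all $b_j,f_j$ are continuously differentiable, and that $f_q'>0$. If $N\ge n$, then $(1_\lambda)$ has an unpredictable solution for all $\lambda$ in an open dense set of full measure.*

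**Proof.** For $\lambda$ in any bounded set, (A4) holds on one sufficiently large cube $K$. Apply Theorems 3.2 and 3.3. $\square$

Uniqueness and stability require an additional assumption.

**(A5)** There are positive numbers $d_1,\dots,d_n,\sigma$ such that, for all $t\in\mathbb R$, all $j$ and all $r<s$ in $K_j$,

$$d_j\big[b_j(s)-b_j(r)-c_{jj}(t)(f_j(s)-f_j(r))\big]-\sum_{i\ne j}d_i|c_{ij}(t)|\,|f_j(s)-f_j(r)|\ge\sigma d_j\big(h_j(s)-h_j(r)\big).$$

**Theorem 3.4.** *Assume (A1), (A2) and (A5). Then (1) has at most one solution $w:\mathbb R\to K$. If (A4) also holds, this solution exists and is Poisson stable with the convergence sequence $t_p$. Every solution with $x(t_0)\in K$ then satisfies*

$$\|x(t)-w(t)\|\le Me^{-\sigma(t-t_0)}\|x(t_0)-w(t_0)\|,\qquad t\ge t_0, \tag{16}$$

*where $M=\max_i(\bar a_i/d_i)\sum_jd_j/\underline a_j$. Under (A3), the solution $w$ is unpredictable.*

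**Proof.** Let $x$ and $\tilde x$ be solutions with values in $K$ for $t\ge t_0$. Put

$$y_i=h_i(x_i)-h_i(\tilde x_i),\qquad W=\sum_id_i|y_i|.$$

Write $\Delta b_j=b_j(x_j)-b_j(\tilde x_j)$ and $\Delta f_j=f_j(x_j)-f_j(\tilde x_j)$. The function $W$ is locally absolutely continuous, and $y_j$ has the sign of $x_j-\tilde x_j$. By (A5), almost everywhere,

$$W'\le\sum_j\Big\{-d_j\operatorname{sgn}(y_j)\big[\Delta b_j-c_{jj}\Delta f_j\big]+\sum_{i\ne j}d_i|c_{ij}||\Delta f_j|\Big\}\le-\sigma W.$$

Together with (3), this gives (16) for the pair $x,\tilde x$. For two solutions defined on $\mathbb R$, letting $t_0\to-\infty$ shows that they coincide.

Under (A4), Theorem 3.1 gives the existence of $w$, and also its unpredictability if (A3) holds. As in the proof of Lemma 3.1, every limit point of $w(\cdot+t_p)$ in the compact space $Y$ solves (1). By uniqueness it equals $w$, so $w(\cdot+t_p)\to w$. $\square$

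**Proposition 3.1.** *Let conditions (C1)–(C7) and (C9) of [9] hold, and normalize $h_i(0)=0$. For every $H'<H$ close enough to $H$, conditions (A1), (A2), (A4) and (A5) hold with $K_i=h_i^{-1}([-H',H'])$. The functions $b_i$ and $f_i$ are Lipschitz on $K_i$.*

**Proof.** The conditions of [9] include (A1), (A2) and inequality (2). They also give the following:

- $b_i(h_i^{-1}(y))=u_i(y)y$ for $|y|<H$, where $u_i\ge m_i\ge m>0$ and $u_i$ has Lipschitz constant $L_u$;
- $a_j\le\bar a$, and $f_j$ has Lipschitz constant $L_f$;
- the matrix $B=(\sup_t|c_{ij}(t)|)$ has row sums at most $m_c$;
- $\sum_jB_{ij}\sup|f_j|+\sup|v_i|<m_iH$.

The first two items give the Lipschitz properties. The first and the last give (A4) for $H'$ close to $H$.

Let $r<s$ in $K_j$, and put $\Delta h=h_j(s)-h_j(r)$. Then

$$b_j(s)-b_j(r)\ge(m-HL_u)\Delta h,\qquad|f_j(s)-f_j(r)|\le L_f\bar a\,\Delta h.$$

Both $\sigma_0$ and $m-\sigma_0$ are less than $m$, so (2) implies $HL_u+m_cL_f\bar a<m$. Choose $\nu>m_c$ such that $\sigma=m-HL_u-\nu L_f\bar a$ is positive. The row vector

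$$d=(1,\dots,1)\sum_{k\ge0}\nu^{-k}B^k$$

is well defined and positive, and it satisfies $dB\le\nu d$. Hence (A5) holds with these $d$ and $\sigma$. $\square$

Thus Theorem 3.4 contains Theorem 3.1 of [9]. It also corrects Theorem 3.2 there: the exponentially stable solution is unpredictable if (A3) holds.

Alternatively, suppose that one activation $f_q$ satisfies (11). Condition (C4) of [9] gives every $c_{iq}$ the separation property, and small stimuli preserve (A4) and (A5). So for $N\ge n$ and all small $\lambda$ outside a closed null set, $(1_\lambda)$ has a unique solution $\mathbb R\to K$, which is exponentially stable and unpredictable.

## 4. The model with compartmental connections and inputs

In this section the coefficients have the form $G(t,t)$, where $G$ is periodic in its first argument. We assume:

**(A6)** The function $G(\theta,t)$ is bounded, continuous and $\omega$-periodic in $\theta$, and

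$$\lim_{s\to0}\sup_{t\in\mathbb R}\|G(t+s,t)-G(t,t)\|=0.$$

Moreover, for some $t_p\to\infty$, we have $\sup_\theta\|G(\theta,t+t_p)-G(\theta,t)\|\to0$ uniformly for $t$ in bounded intervals.

Following [9, 10], we call $G(t,t)$ *compartmental periodic unpredictable* if, in addition,

$$\|G(\theta,t+t_p)-G(\theta,t)\|>\epsilon_0\quad\text{for all }\theta\in\mathbb R,\ t\in I_p,\ p\in\mathbb N. \tag{17}$$

The continuity requirement in (A6) is condition (i) of Theorem 2.1 in [9]. That theorem also assumes the kappa property: zero must be the infimum of the limit points in $[0,\omega)$ of $t_p$ modulo $\omega$. We assume no relation between $t_p$ and $\omega$.

**Theorem 4.1.** *Assume (A6), and let intervals $I_p$ as in Definition 2.2 be given. Then $G(t,t)$ has a convergence sequence $\tau_k$ such that, for some indices $p_k\ge k$,*

$$G(t+\tau_k,t+\tau_k)-G(t,t)=G(t+\tau_k,t+t_{p_k})-G(t+\tau_k,t)+o(1) \tag{18}$$

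*uniformly for $t\in I_{p_k}$. In particular, under (17) the function $G(t,t)$ is unpredictable.*

**Proof.** Let $E$ be the space of continuous $\omega$-periodic functions with the supremum norm. The function $g(t)=G(\cdot,t)$ takes values in $E$ and is Poisson stable with convergence sequence $t_p$. Lemma 2.2 gives an admissible sequence with $\operatorname{dist}(\tau_k,\omega\mathbb Z)\to0$.

Consider the identity

$$G(t+\tau_k,t+\tau_k)-G(t,t)=\big[G(t+\tau_k,t+\tau_k)-G(t+\tau_k,t)\big]+\big[G(t+\tau_k,t)-G(t,t)\big].$$

The second bracket tends to zero uniformly on $\mathbb R$, by periodicity and (A6). The first is at most $\|g(t+\tau_k)-g(t)\|$ in norm, so it tends to zero uniformly on bounded intervals. Thus $\tau_k$ is a convergence sequence for $G(t,t)$.

On $I_{p_k}$, inequality (6) allows us to replace the second argument $t+\tau_k$ in the first bracket by $t+t_{p_k}$, with an error less than $1/k$. This gives (18). Under (17), the norm of the right-hand side of (18) exceeds $\epsilon_0/2$ for large $k$. $\square$

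**Theorem 4.2.** *Let $c_{ij}(t)=C_{ij}(t,t)$ and $v_i(t)=V_i(t,t)$, where $G=(C_{ij},V_i)$ satisfies (A6). Assume (A1), and let (1) have a forward solution in $K$. Then (1) has a Poisson stable solution with values in $K$. It can be chosen unpredictable if, for some $i$,*

$$\Big|\sum_j\big(C_{ij}(\theta,t+t_p)-C_{ij}(\theta,t)\big)f_j(z_j)-\big(V_i(\theta,t+t_p)-V_i(\theta,t)\big)\Big|>\epsilon_0 \tag{19}$$

*for all $\theta\in\mathbb R$, $t\in I_p$, $z\in K$ and $p\in\mathbb N$. Under (A4) and (A5), the solution is unique in $K$ and satisfies (16).*

*If some $C_{iq}$ satisfies (17), and $b_j,f_j$ are as in Theorem 3.3, then the conclusion of that theorem holds.*

**Proof.** By Theorem 4.1, (A2) holds along $\tau_k$. Use (18) and take $\theta=t+\tau_k$ in (19). This gives (A3) along a tail of $\tau_k$, with the constant $\epsilon_0/2$. In the same way, (17) for $C_{iq}$ gives the separation property of $c_{iq}$. It remains to apply Theorems 3.1, 3.3 and 3.4. $\square$

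## 5. Examples

We use one explicit unpredictable function. Let $\gamma_k=0$ for $k\le0$, and let $\gamma_1\gamma_2\dots$ be the concatenation of all finite binary words. Put

$$\Theta(t)=\gamma_k\sin^2(\pi t),\qquad t\in[k,k+1].$$

Every word occurs arbitrarily far to the right. So there are integers $t_p>p$ with $\gamma_{k+t_p}=\gamma_k$ for $|k|\le p$, and integers $k_p>p$ with $\gamma_{k_p}=0$ and $\gamma_{k_p+t_p}=1$. Then $t_p$ is a convergence sequence for $\Theta$, and

$$\Theta(t+t_p)-\Theta(t)\ge\tfrac12\quad\text{for }|t-k_p-\tfrac12|\le\tfrac14.$$

**Example 1 (strong connections).** Consider

$$x_i'=-x_i+\sum_{j=1}^nc_{ij}\tanh x_j-v_i(t),\qquad v=(\Theta/2,0,\dots,0).$$

By Corollary 3.1, this network has an unpredictable solution for *every* real matrix $C$. In contrast, (2) forces $\sum_j|c_{ij}|<1$ for all $i$.

Now let $c_{ii}=4$, and let the absolute off-diagonal row and column sums be at most $1/2$. Take any of the $2^n$ boxes with $K_i=[2,6]$ or $K_i=[-6,-2]$.

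- Condition (A3) holds with $i=1$, because $C$ is constant.
- Condition (A4) holds, because $-2+4\tanh2-1>0$ and $-6+4+1<0$.
- Condition (A5) holds with $d_j=1$ and $\sigma=1-4.5\cdot0.08=0.64$, because $0<\tanh'<0.08$ on $K_i$.

By Theorem 3.4, the network has at least $2^n$ exponentially stable unpredictable solutions. So global uniqueness cannot be expected under the hypotheses of Theorem 3.2.

**Example 2 (cancellation).** Let $n=1$, and consider

$$x'=-\big[x-0.1\,\Theta(t)\tanh x+v(t)\big],\qquad v(t)=0.1\,\Theta(t)\tanh1-1.$$

The connection and the input are unpredictable with common convergence and separation sequences. Conditions (C1)–(C9) of [9] hold with

$$H=3,\quad u\equiv1,\quad m=\bar a=L_f=m_f=m_v=1,\quad m_c=0.1,\quad L_u=0.01,\quad\sigma_0=0.5.$$

Indeed, (C7) reads $1.1<3$, (C8) reads $0.111<1$, and (2) reads $0.06+0.11+0.2<1$.

However, $x\equiv1$ is a solution. Condition (A5) holds on every interval with $\sigma=0.9$, so this is the only solution bounded on $\mathbb R$. Hence there is no unpredictable solution, contrary to Theorem 3.2 of [9]. The proof given there treats $c_{ij}(t+t_p)-c_{ij}(t)$ as small on the separation intervals, which (C4) does not permit.

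In this example,

$$D_1(t_p,t,z)=0.1\big(\Theta(t+t_p)-\Theta(t)\big)(\tanh z-\tanh1),$$

so (A3) fails only because of the single state $z=1$. Apply Theorem 3.3 with $N=1$ and $\varphi_1=1$ on large intervals $K$. It shows that adding any nonzero constant to $v$ makes the bounded solution unpredictable.

**Example 3 (the bound $n-1$ is attained).** Let $n\ge2$. Choose a real monic polynomial $P$ of degree $n-1$ whose roots are distinct and lie in $\sqrt{-1}\,\mathbb Z$. The real solutions of $P(d/dt)\varphi=0$ form an $(n-1)$-dimensional space $U$ of $2\pi$-periodic trigonometric polynomials. Define $\zeta_2,\dots,\zeta_n$ by the partial fraction expansion

$$\frac{P(s)}{(s+2)\cdots(s+n)}=1+\sum_{j=2}^n\frac{\zeta_j}{s+j}.$$

Consider the network

$$x_1'=-x_1+\epsilon\,\Theta(t)\Big(x_1+\sum_{j=2}^n\zeta_jx_j\Big)-S(t),\qquad x_j'=-jx_j+x_1,\quad j=2,\dots,n.$$

For $\epsilon>0$, it satisfies the hypotheses of Theorem 3.3 with $i=q=1$ and $K=[-1,1]^n$. For small $\epsilon$, it also satisfies (A5) on every box, with $d_1=n$ and $d_2=\dots=d_n=1$.

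Let $S\in U$. The operators $d/dt+j$ are invertible on $U$, so we may define

$$x_1=-(d/dt+1)^{-1}S,\qquad x_j=(d/dt+j)^{-1}x_1,\quad j\ge2.$$

Since $P(d/dt)$ vanishes on $U$, the expansion gives $x_1+\sum_{j\ge2}\zeta_jx_j=0$. Thus $x$ is a periodic solution of the network, and by Theorem 3.4 it is the only bounded one. It lies in $K$ when $S$ is small. A periodic function is not unpredictable, because convergence of its shifts on one period is convergence on all of $\mathbb R$.

So, whenever the span of the $\varphi_l$ contains $U$, the set $\mathcal E$ contains an $(n-1)$-dimensional ball. The dimension bound in Theorem 3.3 is therefore sharp, and the condition $N\ge n$ cannot be weakened.

## 6. Conclusions

The existence of unpredictable outputs in CGNNs does not depend on contraction. For almost periodic connections, it is equivalent to the existence of a bounded solution. For unpredictable connections, the only further obstacle is cancellation between the connections and the inputs. This is excluded by (A3) or, for regular activations, by almost every stimulus from an $n$-parameter periodic family. Periodic compartments of any period can be included. A condition such as (A5) is needed only for uniqueness and stability, and it may hold separately in many regions of the state space.

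Without (A5), the proofs do not construct the unpredictable solution or show that it attracts other solutions. Networks with delays or piecewise constant arguments, such as those in [2, 11], are not covered and are a natural subject for further study.
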